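\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title{Infinitely many attracting cycles over $\mathbb{Q}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\tate}[1]{\ZZ_p\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\begin{abstract}
For every prime $p$ and every $d\geq p+2$, we construct a rational function $f\in\QQ_p(z)$ of degree $d$ with infinitely many attracting cycles inside $\PP^1(\QQ_p)$. For odd $p$, we show that all rational functions of degree $d$ over a finite extension $L/\QQ_p$ have finitely many non-repelling cycles in $\PP^1(L)$ if and only if $d<p$.
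\end{abstract}

\maketitle

A complex rational function of degree $d\geq 2$ has finitely many non-repelling cycles, by a theorem of Fatou, and in fact at most $2d-2$, by a theorem of Shishikura~\cite{shishikura}. Over $\CC_p$ this fails already for $z^p$, all of whose cycles are attracting. Those cycles are spread over fields of growing degree, however, and any one finite extension of $\QQ_p$ contains only finitely many of them. So the natural $p$-adic question is whether Fatou's finiteness holds over a local field, where the projective line is compact, as it is over $\CC$.

Benedetto~\cite{sullivan} proved a finiteness theorem of this kind. If $L/\QQ_p$ is finite, and if $f\in L(z)$ has no wild recurrent critical point in its Julia set, then only finitely many periodic components of the Fatou set meet $\PP^1(L)$. (A critical point is \emph{wild} if $p$ divides its local degree.) Rivera-Letelier~\cite{wild} later showed that wild recurrent critical points do occur, so the hypothesis is a real restriction. Our main result shows that the conclusion can fail without it.

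\begin{theorem}\label{th:main}
Let $p$ be a prime and let $d\geq p+2$. Then some $f\in\QQ_p(z)$ of degree $d$ has infinitely many attracting cycles in $\PP^1(\QQ_p)$. If $p$ is odd and $d\geq p^2+2$, then $f$ may be taken to be a polynomial.
\end{theorem}

The examples lie in simple one-parameter families. Here is an explicit case.

\begin{theorem}\label{th:exp}
Let
\[f_t(z)=\frac{z^{p^2}(z^2-1)}{2p}+t\quad(p\text{ odd}),\qquad f_t(z)=\frac{(z-1)(z-2)}{2z^2(1+2z^2)}+t\quad(p=2).\]
There is a Cantor set $X\subseteq\ZZ_p$ containing $1$ such that, for every $t$ in a dense $G_\delta$ subset of $X$, the attracting periodic points of $f_t$ in $\ZZ_p\setminus\{0\}$ accumulate at $0$.
\end{theorem}

Distinct attracting cycles lie in distinct cycles of Fatou components (see~\cite{book}), so Theorem~\ref{th:main} has the following consequence.

\begin{corollary}
For every $p$ there is an $f\in\QQ_p(z)$ whose Fatou set has infinitely many periodic components meeting $\PP^1(\QQ_p)$.
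\end{corollary}

If we count indifferent cycles along with attracting ones, as Fatou did, then for odd $p$ we can say exactly in which degrees finiteness holds.

\begin{theorem}\label{th:sharp}
Let $p$ be odd, let $L/\QQ_p$ be a finite extension, and let $d\geq 2$. Then every $f\in L(z)$ of degree $d$ has only finitely many non-repelling cycles in $\PP^1(L)$ if and only if $d<p$.
\end{theorem}

The new part of Theorem~\ref{th:sharp} is the failure of finiteness for all $d\geq p$. The other direction is essentially contained in~\cite{sullivan}, and we include a short proof. Our results do not decide the cases $d=2,3$ when $p=2$, nor whether the cycles can be made attracting when $d=p$ or $p+1$. The parameters $t$ come from a limiting process, and we make no claim that any of them is algebraic over $\QQ$.

Benedetto, Ingram, Jones, and Levy~\cite{bijl} showed that a sufficiently attracting $p$-adic cycle attracts a critical point, and Rivera-Letelier~\cite{locating} has found a sharp condition on the multiplier for this. We use cycles which attract too weakly to capture a critical point, so that one critical point can be used infinitely often. As in Newhouse's construction of diffeomorphisms with infinitely many sinks~\cite{newhouse}, the cycles are created one at a time. The idea of passing from one parameter with a preperiodic critical point to the next is taken from~\cite{wild}, and contraction caused by wild ramification also drives Benedetto's wandering domains over $\CC_p$~\cite{wandering}.

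The difficulty is to stay inside $\QQ_p$. At each stage, an iterate of $f_t$ looks like $z\mapsto\delta+\Lambda z^E$ near the critical point, with $E$ a power of $p$. To avoid the new cycle, the critical orbit has to escape through some large number $k$ of iterations of this map. Varying $\delta$ then moves the exit point only within a coset of the $E^k$th powers in $\QQ_p^*$, and this thin set need not meet the Julia set. We steer the coset by using two repelling fixed points, and dividing the time between them so as to prescribe $\Lambda$ to high $p$-adic precision.

In Section~\ref{sec:examples} we isolate the properties of a family that we need, and check them in examples. In Section~\ref{sec:branches} we study compositions of inverse branches, and choose the itinerary. Section~\ref{sec:return} contains the inductive step, and in Section~\ref{sec:proofs} we prove the theorems.

\section{Examples}\label{sec:examples}

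Let $v$ be the valuation on $\QQ_p$ with $v(p)=1$, and for $x\in\QQ_p^*$ let $\ac(x)\in\FF_p^*$ be the residue of $p^{-v(x)}x$. We write $\tate{w}$ for the ring of power series over $\ZZ_p$ whose coefficients tend to $0$, and similarly in several variables. Congruences between series are coefficientwise. We will use the fact that a series congruent to $w$ modulo $p$ has a compositional inverse of the same kind, and defines an isometry of $\ZZ_p$.

Throughout, set
\[(\gamma,r)=\begin{cases}(-1,1)&\text{if $p$ is odd}\\ (2,3)&\text{if }p=2,\end{cases}\]
and let $E=p^\nu\geq 3$. Note that
\begin{equation}\label{eq:E}
E\geq\nu+2\qquad\text{and}\qquad(1+pW)^E\equiv 1+pEW\pmod{p^3}\quad\text{in }\ZZ[W].
\end{equation}
Given $g\in\QQ_p(z)$, we consider the family $f_t=g+t$ for $t\in\ZZ_p$. Our first condition on $g$ is the following.
\begin{enumerate}
\item[(A)] There are $\psi_1,\psi_2\in\tate{w}$ with $g(\psi_i(w))=w$ and $\psi_1(0)=1$, such that
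\[\psi_1(w)\equiv 1+pw\pmod{p^2},\qquad\psi_2(w)\equiv\gamma+p^rw\pmod{p^{r+1}}.\]
\end{enumerate}
If (A) holds, then $\psi_{i,t}(w)=\psi_i(w-t)$ is a contracting inverse branch of $f_t$. Its fixed point $q_i(t)\in\tate{t}$ is a repelling fixed point of $f_t$, and the multipliers satisfy
\[\lambda_1(t)\in p^{-1}(1+p\ZZ_p),\qquad\lambda_2(t)\in p^{-r}(1+p\ZZ_p).\]
Set $\eta(t)=\lambda_2(t)/\lambda_1(t)^r$. We say that $g$ is \emph{suitable of order $E$} if it satisfies (A) and the next two conditions.
\begin{enumerate}
\item[(B)] We have $v(\eta(1)-1)=v(2p)$. Equivalently, $\eta(1)$ is a topological generator of $1+2p\ZZ_p$.
\item[(C)] Near $(z,t)=(0,1)$, some iterate has the form $f_t^\ell(z)=t+z^E\alpha(z,t)$, with $\alpha$ analytic and $\alpha(0,1)\neq 0$. If $E=p$, then also $\ac(\alpha(0,1))=-1$.
\end{enumerate}

\begin{lemma}\label{lem:examples}
There is a suitable $g$ of degree $d$ and order $E$ in each of the following cases:
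\begin{enumerate}
\item\label{it:poly} $p$ is odd, $d\geq p^2+2$, and $E=p^2$, with $g$ a polynomial;
\item\label{it:ind} $p$ is odd, $d\geq p$, and $E=p$;
\item\label{it:att} $p$ is arbitrary, $d\geq p+2$, and $E=p^2$.
\end{enumerate}
The families in Theorem~\ref{th:exp} come from suitable functions of order $p^2$.
\end{lemma}

\begin{proof}
For $i,j\geq 0$ let $U_{i,j}(z)=(1+p^3z)^i/(1+p^4z)^j$, which lies in $1+p^3\tate{z}$. This factor is only there to adjust degrees.

Suppose that $p$ is odd, let $m\in\{p^2,-p\}$, and set
\[g(z)=\frac{z^m(z^2-1)}{2p}U_{i,j}(z).\]
Since $m$ is odd, both series $g(\pm 1+px)$ lie in $\tate{x}$, vanish at $x=0$, and are congruent to $x$ modulo $p$. Inverting them gives (A). At $t=1$ we have $q_1=1$ and $q_2\equiv-(1+2p)\pmod{p^2}$. For $z\in\ZZ_p^*$,
\[2pg'(z)\equiv(m+2)z^{m+1}-mz^{m-1}\pmod{p^2},\]
and as $p\mid m$ this gives $2p\lambda_1\equiv 2$ and $2p\lambda_2\equiv 2+4p$ modulo $p^2$. Hence $\eta(1)\equiv 1+2p\pmod{p^2}$, which is (B).

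In case~\eqref{it:poly}, take $m=p^2$, $i=d-p^2-2$, and $j=0$. Then (C) holds with $\ell=1$.

For the other cases, observe that if $g(z)\sim c_0z^{-e}$ at $0$ and $g(z)\sim c_\infty z^{-e'}$ at $\infty$, with $e,e'\geq 1$, then
\begin{equation}\label{eq:second}
f_t^2(z)=t+g(t+g(z))=t+z^{ee'}\alpha(z,t),\qquad\alpha(0,t)=c_\infty c_0^{-e'}.
\end{equation}
Take $m=-p$ and $j=d-p$, so that $e=p$ and $e'=d-2-i$. In case~\eqref{it:ind} we choose $i=d-3$. Then $e'=1$ and $\alpha(0,t)=-p^{3i-4j}$, as required. In case~\eqref{it:att} we choose $i=d-p-2$, so that $e'=p$.

Finally, suppose that $p=2$ and $d\geq 4$, and set
\[g(z)=(z-2)h(z),\qquad h(z)=\frac{z-1}{2z^2(1+2z^2)}U_{d-4,d-4}(z).\]
The series $g(1+2x)$ and $g(2+8x)$ vanish at $x=0$ and are congruent to $x$ modulo $2$, which gives (A). On $2+8\ZZ_2$ the function $h'/h$ is integral and $h/h(2)\equiv 1\pmod 8$. So, up to factors in $1+8\ZZ_2$, we have $\lambda_1(1)=-1/6$ and $\lambda_2(1)=1/72$. Hence $\eta(1)\equiv-3\pmod 8$, which is (B). Condition (C) follows from~\eqref{eq:second} with $e=e'=2$.
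\end{proof}

\section{Inverse branches and itineraries}\label{sec:branches}

In this section and the next, fix a suitable $g$ of order $E$, and a ball $T\subseteq\ZZ_p$ around $1$ on which $v(\eta(t)-1)=v(2p)$. For $a,b\geq 1$, consider the inverse branch
\[\Psi_t=\psi_{1,t}^{a}\circ\psi_{2,t}^{b}\]
of $f_t^{a+b}$, where the exponents denote iteration. Write
\begin{equation}\label{eq:DK}
\Psi_t(w)=\Psi_t(0)+D(t)K(w,t),\qquad D(t)=\Psi_t'(0).
\end{equation}
Multiplying together the difference quotients of the $a+b$ branches, we see from (A) that
\begin{equation}\label{eq:shape}
D(t)\in p^{a+rb}(1+p\tate{t}),\qquad K(w,t)\in w(1+pw\tate{w,t}).
\end{equation}
In particular $K$ is invertible with respect to $w$, and its inverse has the same form. Since $\psi_{1,t}$ fixes $q_1(t)$, we also have
\begin{equation}\label{eq:near}
\Psi_t(0)-q_1(t)\in p^a\tate{t}.
\end{equation}

Our first lemma is the usual Koenigs linearization, applied at both fixed points.

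\begin{lemma}\label{lem:koenigs}
Fix $\tau\in T$, and write $\lambda_i=\lambda_i(\tau)$. There is a series $\Theta\in w(1+p\tate{w})$ such that, for all $a,b\geq 1$,
\[\lambda_1^a\lambda_2^b\left(\Psi_\tau(w)-\Psi_\tau(0)\right)\equiv\Theta(w)\pmod{p^{\min\{a,b\}}}.\]
\end{lemma}

\begin{proof}
Write $q_i=q_i(\tau)$, and let
\[\phi_{i,n}(w)=\lambda_i^n(\psi_{i,\tau}^n(w)-q_i)\in(w-q_i)(1+p\tate{w}).\]
If $Q_i(w,w')$ is the difference quotient of $\psi_{i,\tau}$, then
\[\frac{\phi_{i,n+1}(w)}{\phi_{i,n}(w)}=\frac{Q_i(\psi_{i,\tau}^n(w),q_i)}{Q_i(q_i,q_i)}\equiv 1\pmod{p^n}.\]
So $\phi_{i,n}$ converges to a series $\phi_i$, with $\phi_{i,n}\equiv\phi_i\pmod{p^n}$. Let $x=\psi_{2,\tau}^b(w)$ and $x_0=\psi_{2,\tau}^b(0)$, both of which are congruent to $q_2$ modulo $p^b$. The series in the statement equals
\[\frac{\phi_{1,a}(x)-\phi_{1,a}(x_0)}{x-x_0}\left(\phi_{2,b}(w)-\phi_{2,b}(0)\right),\]
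and so we may take $\Theta(w)=\phi_1'(q_2)(\phi_2(w)-\phi_2(0))$.
\end{proof}

By a \emph{target of length $k$}, for $k\geq 2$, we mean one of the $2^{k-1}$ series
\[y(t)=\psi_{1,t}\circ\psi_{i_2,t}\circ\cdots\circ\psi_{i_k,t}(q_1(t))\in 1+p\tate{t},\]
with $i_2,\ldots,i_k\in\{1,2\}$. Thus $f_t^k(y(t))=q_1(t)$. The images of $\psi_1$ and $\psi_2$ lie in different classes modulo $p$. It follows that for odd $p$, the values of the targets at any $\tau$ are pairwise distinct modulo $p^k$. For $p=2$, the choices $i_2=1$ and $i_2=2$ give values which are distinct modulo $4$.

The next lemma chooses the itinerary. Its congruence is what will allow the critical orbit to land on a target at a parameter where a new cycle appears.

\begin{lemma}\label{lem:itinerary}
Fix $\tau\in T$ and $A\in\QQ_p^*$. For every sufficiently large $k$ there are integers $a,b\geq k^2$, a target $y$ of length $k$, and a $\xi\in\ZZ_p$ with $\xi^{p-1}=1$, such that
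\[\omega=p^{E^{k+1}}A/D(\tau)\]
is a unit with residue $\ac(A)$, and
\begin{equation}\label{eq:steer}
\omega^{1+E+\cdots+E^{k-1}}\left(\xi(p-\omega)\right)^{E^k}\equiv K(y(\tau),\tau)\pmod{p^{k\nu+2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=k\nu+2$, which we may assume is at most $k^2$, and let $n=E^{k+1}+v(A)$. We will take $a=n-rb$, with
\begin{equation}\label{eq:range}
k^2\leq b\leq(n-k^2)/r.
\end{equation}
By~\eqref{eq:shape}, $\omega$ is then a unit with residue $\ac(A)$. Writing $\eta=\eta(\tau)$, we have $\lambda_1^a\lambda_2^b=\lambda_1^n\eta^b$, and so Lemma~\ref{lem:koenigs} gives
\[\omega\equiv\omega_0\eta^b\qquad\text{and}\qquad K(y(\tau),\tau)\equiv Y\pmod{p^M},\]
where
\[\omega_0=\frac{p^{E^{k+1}}A\lambda_1^n}{\Theta'(0)}\qquad\text{and}\qquad Y=\frac{\Theta(y(\tau))}{\Theta'(0)}\in 1+p\ZZ_p\]
do not depend on $b$.

Let $\Phi(\omega)$ denote the left side of~\eqref{eq:steer}, viewed as a polynomial in $\omega$. Since $\xi^E=\xi$, we can choose $\xi$ so that $\Phi(\omega_0)\equiv 1\pmod p$. Then $\Phi'(\omega_0)\equiv\omega_0^{-1}\pmod p$, and by Hensel's lemma $\Phi$ is an isometric bijection from $\omega_0+p\ZZ_p$ to $1+p\ZZ_p$. It therefore suffices to find a target $y$, and a $b$ satisfying~\eqref{eq:range}, with
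\begin{equation}\label{eq:b}
\eta^b\equiv\Phi^{-1}(Y)/\omega_0\pmod{p^M}.
\end{equation}
The right side lies in $1+p\ZZ_p$ and depends isometrically on $y(\tau)$.

Suppose that $p$ is odd. Then $\eta$ generates $1+p\ZZ_p$ modulo $p^M$, with order $pE^k$. For each target, \eqref{eq:b} prescribes one class of $b$ modulo $pE^k$, and different targets prescribe different classes because $k\leq M$. Since $E^{k+1}\geq pE^k$, the range~\eqref{eq:range} misses at most $2k^2+|v(A)|$ classes. For large $k$ this is less than the number $2^{k-1}$ of targets, so some target succeeds.

Suppose that $p=2$. Choose the target so that the right side of~\eqref{eq:b} lies in $1+4\ZZ_2$. Then~\eqref{eq:b} prescribes one class of $b$ modulo $E^k$. Since $E\geq 4$ and $r=3$, the range~\eqref{eq:range} contains more than $E^k$ consecutive integers once $k$ is large.
\end{proof}

\section{The return map}\label{sec:return}

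We call $\tau\in T$ \emph{admissible} if, near $(z,t)=(0,\tau)$, some iterate has the form
\begin{equation}\label{eq:adm}
f_t^\ell(z)=q_1(t)+\mu(t)+z^E\alpha(z,t),
\end{equation}
where $\mu$ and $\alpha$ are analytic, $\mu$ has a simple zero at $\tau$, and $\alpha(0,\tau)\neq 0$. If $E=p$, we also require $\ac(\alpha(0,\tau))=-1$. The parameter $\tau=1$ is admissible by (C), with $\mu(t)=t-q_1(t)$, since $q_1(1)=1$ and $q_1'\equiv 0\pmod p$.

\begin{prop}\label{prop:step}
Let $\tau$ be admissible, and let $n\geq 1$. Then every neighbourhood of $\tau$ contains an admissible $\tau'\neq\tau$ such that some iterate $f_{\tau'}^N$ has a fixed point $x\in p^n\ZZ_p\setminus\{0\}$ with
\[(f_{\tau'}^N)'(x)\in-E/p+p\ZZ_p.\]
\end{prop}

\begin{proof}
Let $A=\alpha(0,\tau)$, and let $\mu^{-1}$ be the local inverse of $\mu$. Fix an integer $C\geq 0$ such that~\eqref{eq:adm} is valid for $z,t-\tau\in p^C\ZZ_p$, and such that
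\begin{equation}\label{eq:C}
\mu^{-1}(p^Cx)\in\tau+x\tate{x},\qquad\frac{\alpha(p^Cx,\tau+p^Cx')}{A}\in 1+(x,x')\tate{x,x'}.
\end{equation}
Let $k$ be a large even integer, and set
\[M=k\nu+2,\qquad s=E+E^2+\cdots+E^k.\]
We assume in particular that $k^2-2C\geq M$, and we note that $E^k\geq k^2$. Choose $a$, $b$, $y$, $\xi$, and $\omega$ by Lemma~\ref{lem:itinerary}, and set $N=\ell+a+b$ and $\Lambda=A/D(\tau)=p^{-E^{k+1}}\omega$.

If $f_t^\ell(z)=\Psi_t(w)$ with $w\in\ZZ_p$, then $f_t^N(z)=w$. Comparing~\eqref{eq:DK} with~\eqref{eq:adm}, we obtain
\begin{equation}\label{eq:exact}
K(f_t^N(z),t)=\delta(t)+\frac{z^E\alpha(z,t)}{D(t)},\qquad\delta(t)=\frac{q_1(t)+\mu(t)-\Psi_t(0)}{D(t)},
\end{equation}
whenever $z,t-\tau\in p^C\ZZ_p$ and the right side of the first equation lies in $\ZZ_p$.

\emph{Step 1: rescaling the parameter.} The equation $\delta(t)=p^su$ can be written as
\[t=\mu^{-1}\left(\Psi_t(0)-q_1(t)+p^sD(t)u\right).\]
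The argument of $\mu^{-1}$ lies in $p^a\tate{t,u}$, by~\eqref{eq:shape} and~\eqref{eq:near}. By~\eqref{eq:C} and the contraction principle, there is a solution
\[t=t(u)\in\tau+p^{a-C}\tate{u}.\]
Its values tend to $\tau$ as $k\to\infty$. None of them equals $\tau$, because $v(q_1(\tau)-\Psi_\tau(0))=a$ and hence $v(\delta(\tau))=-rb<0$.

From now on $t=t(u)$. For $z$ divisible by $p^{k^2}$, equations~\eqref{eq:shape}, \eqref{eq:C}, and~\eqref{eq:exact} give
\begin{equation}\label{eq:model}
K(f_t^N(z),t)=p^su+\Lambda z^E\left(1+p^MR\right),\qquad R\in\tate{u,p^{-k^2}z},
\end{equation}
again provided that the right side is integral.

\emph{Step 2: the critical orbit.} Let $u$ range over $\ZZ_p^*$, and let $\mathcal{A}=\tate{u,u^{-1}}$. Set $z_i=f_t^{iN}(0)$. We compare these points with the monomials
\[\zeta_1=p^su,\qquad\zeta_{i+1}=\Lambda\zeta_i^E.\]
By induction $v(\zeta_i)=E^i+\cdots+E^k$ for $1\leq i\leq k$, while
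\[\zeta_{k+1}=\omega^{1+E+\cdots+E^{k-1}}u^{E^k}\]
is a unit. We claim that $z_{i+1}\in\mathcal{A}$ and
\begin{equation}\label{eq:orbit}
K(z_{i+1},t)\in\zeta_{i+1}\left(1+p^{i\nu+2}\mathcal{A}\right)\qquad(0\leq i\leq k).
\end{equation}
For $i=0$ this is~\eqref{eq:model} with $z=0$. Let $1\leq i\leq k$, and assume the claim for $i-1$. Since $v(\zeta_i)\geq k^2\geq M$, inverting $K$ by~\eqref{eq:shape} shows that $z_i\in\zeta_i(1+p^{(i-1)\nu+2}\mathcal{A})$. Raising to the power $E=p^\nu$ gains $\nu$ digits, and so
\[\Lambda z_i^E(1+p^MR)\in\zeta_{i+1}\left(1+p^{i\nu+2}\mathcal{A}\right).\]
The other term of~\eqref{eq:model} satisfies $p^su/\zeta_{i+1}\in p^{E+\cdots+E^i}\mathcal{A}$, and $E+\cdots+E^i\geq i\nu+2$ by~\eqref{eq:E}. This proves the claim.

\emph{Step 3: hitting the target.} Let $u_0=\xi(p-\omega)$. The series $K(y(t),t)$ is a unit, congruent to $K(y(\tau),\tau)$ modulo $p^M$. So~\eqref{eq:steer} and the case $i=k$ of~\eqref{eq:orbit} give
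\[\frac{K(z_{k+1},t)}{K(y(t),t)}\in\left(\frac{u}{u_0}\right)^{E^k}\left(1+p^M\mathcal{A}\right).\]
As $M=v(E^k)+2$, the logarithm and exponential series show that every element of $1+p^M\mathcal{A}$ is the $E^k$th power of an element of $1+p^2\mathcal{A}$. Hence
\[\frac{K(z_{k+1},t)}{K(y(t),t)}=\left(\frac{u}{u_0S(u)}\right)^{E^k}\]
for some $S\in 1+p^2\mathcal{A}$. The map $u\mapsto u_0S(u)$ is a contraction of $\ZZ_p^*$. Its fixed point $u_*$ satisfies
\begin{equation}\label{eq:ustar}
u_*\equiv\xi(p-\omega)\pmod{p^2},
\end{equation}
and the derivative of $u/(u_0S(u))$ there is a unit. Thus $z_{k+1}-y(t(u))$ has a simple zero at $u_*$. By the chain rule, $f_t^{(k+1)N}(0)-y(t)$ has a simple zero at $\tau'=t(u_*)$.

\emph{Step 4: admissibility of $\tau'$.} Let $\ell'=(k+1)N+k$. Since $f_t^k$ maps $y(t)$ to $q_1(t)$ with non-zero derivative, $f_t^{\ell'}(0)-q_1(t)$ has a simple zero at $\tau'$. Now work at $t=\tau'$. Differentiating~\eqref{eq:exact} gives, for $1\leq i\leq k$,
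\[\frac{\partial K}{\partial w}(z_{i+1},t)\,(f_t^N)'(z_i)=\frac{z_i^{E-1}\alpha(z_i,t)}{D(t)}\left(E+\frac{z_i}{\alpha(z_i,t)}\frac{\partial\alpha}{\partial z}(z_i,t)\right).\]
Here $z_i\neq 0$, and the second term in parentheses has valuation at least $k^2-C>\nu$. Also $\partial K/\partial w\equiv 1\pmod p$, $\ac(D(t))=1$, and $p-1$ divides $E-1$. So $(f_t^N)'(z_i)$ is non-zero, and $\ac((f_t^N)'(z_i))=\ac(A)$.

By~\eqref{eq:exact}, for $t$ near $\tau'$ the series $f_t^N(z)-f_t^N(0)$ is divisible by $z^E$, and its coefficient $A_1$ of $z^E$ at $\tau'$ satisfies $\ac(A_1)=\ac(A)$. Finally, $\ac((f_t^k)'(y(t)))=1$ by (A). Composing these maps, we find that $f_t^{\ell'}$ has the form~\eqref{eq:adm} near $(0,\tau')$, with a leading coefficient $A'\neq 0$ satisfying
\[\ac(A')=\ac(A)^{k+1}.\]
If $E=p$, this equals $-1$ because $k$ is even. So $\tau'$ is admissible.

\emph{Step 5: the new cycle.} Keep $t=\tau'$, and use the coordinate $W$ given by
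\[z=p^{s+1}\xi(1+pW).\]
Since $E(s+1)-E^{k+1}=s$, we have $\Lambda z^E=p^s\omega\xi(1+pW)^E$. By~\eqref{eq:ustar} we may write $u_*=\xi(p-\omega+p^2c)$ with $c\in\ZZ_p$. Using~\eqref{eq:E} and $M\geq 3$, the right side of~\eqref{eq:model} then lies in
\[p^s\xi\left(p+p^2c+\omega pEW+p^3\tate{W}\right).\]
Inverting $K$ multiplies this by an element of $1+p^{s+1}\tate{W}$. So, in the coordinate $W$, the map $f_{\tau'}^N$ is a series in $\tate{W}$ whose reduction modulo $p$ is
\[W\mapsto c+\omega(E/p)W.\]
If $E>p$, the slope is $0$. If $E=p$, then $p$ is odd and the slope is $\ac(A)=-1$. In both cases the slope is the residue of $-E/p$, and is different from $1$. Hensel's lemma now gives a fixed point $x$ with $v(x)=s+1$ and with the stated multiplier. For large $k$ we have $s+1\geq n$.
\end{proof}

\section{Limits, proofs of the main results}\label{sec:proofs}

\begin{lemma}\label{lem:baire}
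Let $g$ be suitable of order $E$. There is a Cantor set $X\subseteq\ZZ_p$ containing $1$ such that, for all $t$ in a dense $G_\delta$ subset of $X$, the map $g+t$ has a sequence of non-repelling periodic points in $\ZZ_p\setminus\{0\}$ tending to $0$. These points are attracting if $E>p$, and indifferent if $E=p$.
\end{lemma}

\begin{proof}
Let $X\subseteq T$ be the closure of the set of admissible parameters. It is compact and contains $1$, and by Proposition~\ref{prop:step} it has no isolated points. So it is a Cantor set.

Let $V_n$ be the set of $t\in T$ such that some iterate of $f_t$ has a fixed point in $p^n\ZZ_p\setminus\{0\}$ with multiplier in $-E/p+p\ZZ_p$. Such a multiplier is not $1$, so $V_n$ is open by the implicit function theorem. Proposition~\ref{prop:step} shows that $V_n\cap X$ is dense in $X$. By Baire's theorem, $X\cap\bigcap_nV_n$ is a dense $G_\delta$ subset of $X$. The multipliers in question have absolute value less than $1$ if $E>p$, and equal to $1$ if $E=p$.
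\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:exp}]
Apply Lemma~\ref{lem:baire} to the functions of order $p^2$ in Lemma~\ref{lem:examples}. A sequence of non-zero periodic points tending to $0$ meets infinitely many cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
If $d\geq p$, then Lemma~\ref{lem:examples}\eqref{it:ind} and Lemma~\ref{lem:baire} give an $f\in\QQ_p(z)$ of degree $d$ with infinitely many indifferent cycles in $\PP^1(\QQ_p)\subseteq\PP^1(L)$. The case $d<p$ is the proposition below.
\end{proof}

We finish with the finiteness statement (compare~\cite{sullivan}). We will use the theorem of Pezda~\cite{pezda} that, if $\mathcal{O}_L$ is the ring of integers of a finite extension $L/\QQ_p$, then the cycles in $\mathcal{O}_L$ of polynomials in $\mathcal{O}_L[z]$ have length bounded in terms of $L$.

\begin{prop}
Let $L/\QQ_p$ be finite, and let $f\in L(z)$ have degree $d$, with $2\leq d<p$. Then $f$ has only finitely many non-repelling cycles in $\PP^1(L)$.
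\end{prop}

\begin{proof}
Enlarge $L$ so that all critical points are $L$-rational. We may ignore the finitely many cycles which contain a critical point. All disks below are closed disks in $\PP^1(\CC_p)$, for the chordal metric. Since $f$ is Lipschitz, there is an $r_0\in|L^*|$ with $r_0<1$ such that $f$ maps every disk of radius $r_0$ into a disk of radius less than $1$. For non-critical $x\in\PP^1(L)$, let $\rho(x)\in|L^*|$ be the smaller of $r_0$ and the distance from $x$ to the critical set.

Moving $x$ and $f(x)$ to $0$ by elements of $\PGL_2(\mathcal{O}_L)$, we can write $f(z)=\sum_{i\geq 1}c_iz^i$ on $|z|\leq r_0$. Set $f^\#(x)=|c_1|$. The disk of radius $R\leq r_0$ about $x$ maps into the disk of radius $\max_i|c_i|R^i$ about $f(x)$. The largest index $i$ attaining this maximum is the number of zeros of $f$ in the former disk, so $i\leq d<p$. Hence $|i|=1$, and $f'$ has $i-1$ zeros there. If $R<\rho(x)$, this forces $i=1$. By continuity, the maximum equals $f^\#(x)R$ for all $R\leq\rho(x)$.

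Now let $x_0\in\PP^1(L)$ be non-repelling of period $n$. Set $x_i=f^i(x_0)$ and $m_i=\prod_{j<i}f^\#(x_j)$. Since $m_{i+n}\leq m_i$, the quantity $m_i/\rho(x_i)$ attains its maximum over $i\geq 0$, say at $i=j$. Let $\Delta$ be the disk of radius $\rho(x_j)$ about $x_j$. By induction on $i\geq j$, the set $f^{i-j}(\Delta)$ lies in the disk about $x_i$ of radius
\[\rho(x_j)m_i/m_j\leq\rho(x_i).\]
In particular, $f^n(\Delta)\subseteq\Delta$.

The disk $\Delta$ has radius $r_0$ or contains a critical point. Only finitely many disks of radius $r_0$ meet the compact set $\PP^1(L)$. The disks $\Delta$ which contain a given critical point are nested, with radii in $|L^*|\cap(0,r_0]$, so if there are any then one of them is largest. We thus obtain finitely many disks, each mapped into itself by an iterate of $f$, which between them meet every cycle under consideration.

On each of these disks, that iterate is conjugate over $L$ to a series $h\in\mathcal{O}_L\langle z\rangle$. Given a cycle of $h$ in $\mathcal{O}_L$, divide $h$ by the monic polynomial whose roots are the points of the cycle. The remainder is a polynomial over $\mathcal{O}_L$ having the same cycle. By Pezda's theorem the periods are bounded, and $f$ has only finitely many points of each period.
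\end{proof}

\end{document}
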